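\documentclass[a4paper, fleqn]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[english]{babel}
\usepackage{tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{que*}{Question}

\title{On an elementary bound in the Eckhoff--Dolnikov problem concerning line transversals to disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a finite family of unit disks in the plane, any three of which are met by a line.
Let $\lambda(B, 3)$ be the least number such that, after all radii are multiplied by it,
every such family has a line transversal. Let $\lambda_{disj}(B, 3)$ be the corresponding
number for families of pairwise disjoint disks.

According to a conjecture of Eckhoff and Dolnikov, $\lambda(B, 3)$ is the golden ratio.
In 2017 Magazinov obtained the estimate $\lambda_{disj}(B, 3) \leq \lambda(B, 3) \leq 1.645$
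by a computer search in a space of seven parameters. We give a short elementary proof,
without a computer, with the slightly smaller constant $\frac{9 + \sqrt{17}}{8} = 1.6403\ldots$
The proof examines one triangle, chosen to maximize a weighted area.
\end{abstract}

\section{Introduction}

Fix a convex body $K \subset \mathbb R^2$. Following~\cite{Mag17}, we say that a set
$X \subset \mathbb R^2$ has {\it the property $T(K)$} if some line meets all the translates
$K + x$, $x \in X$. It has {\it the property $T(K, s)$} if all its subsets of size at most $s$
have the property $T(K)$. The problem of comparing the two properties originates with
Gr\"unbaum~\cite{Gru58}.

\begin{que*}
Find the least number $\lambda = \lambda(K, s)$ for which $T(K, s)$ implies $T(\lambda K)$
for all finite sets $X$.
\end{que*}

If only sets with pairwise disjoint translates $K + x$ are admitted, the answer is denoted by
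$\lambda_{disj}(K, s)$. Our subject is the case $s = 3$, $K = B$, where $B$ is the unit disk
centered at the origin. Eckhoff~\cite{Eck69} and Dolnikov (see~\cite{Jer07}) predicted the following.

\begin{conj}[Dolnikov, Eckhoff]\label{conj:DE}
$\lambda(B, 3) = \frac{1 + \sqrt 5}{2}$.
\end{conj}

The regular pentagon shows that no smaller value is possible, and Jer\'onimo Castro~\cite{Jer07}
proved that this factor suffices under the stronger assumption $T(B, 4)$.
For $s = 3$, Heppes~\cite{Hep05} showed that $\lambda_{disj}(B, 3) \leq 1.65$, and
Jer\'onimo Castro and Rold\'an-Pensado~\cite{JR11} that
$\lambda(B, 3) \leq \frac{1 + \sqrt{1 + 4\sqrt 2}}{2} \approx 1.79$.
The best estimate known to us is $\lambda(B, 3) \leq 1.645$, due to
Magazinov~\cite[Theorem~5]{Mag17}. He encloses $X$ in the ellipse of least area, verifies a
stronger form of Conjecture~\ref{conj:DE} by computer on a fine grid of ellipses and contact
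points, and then controls the rounding errors.

Here we prove Magazinov's estimate by hand, using none of the results above.
Conjecture~\ref{conj:DE} itself is not settled by our argument.

\section{The main result and the weight of a triangle}

Throughout the paper,
\begin{equation*}
  w = \frac{9 + \sqrt{17}}{8} = 1.64038\ldots, \qquad \alpha = w - 1, \qquad
  k_0 = \sqrt{w^2 - 1} = 1.30033\ldots
\end{equation*}
These numbers satisfy
\begin{equation*}
  w = 4\alpha^2, \qquad w\alpha > 1, \qquad k_0 > 2\alpha > \tfrac54.
\end{equation*}

\begin{thm}\label{thm:estimate}
$\lambda_{disj}(B, 3) \leq \lambda(B, 3) \leq w < 1.645$.
\end{thm}

We will prove it in the following form.

\begin{thm}\label{thm:strip}
Let $X \subset \mathbb R^2$ be finite. Suppose that in every triangle with vertices in $X$
the height onto a longest side is at most $1$. Then $X$ lies in a closed strip of width $w$.
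\end{thm}

Write $[xyz]$ for twice the area of the triangle $xyz$, and $\ell(xyz)$ for the second largest
of its three side lengths. The {\it weight} of the triangle is
\begin{equation*}
  \Psi(xyz) = [xyz] \cdot \min\left(1, \frac{\ell(xyz)}{w}\right).
\end{equation*}
The plan is to take a heaviest triangle $abc$, with longest side $bc$. If $X$ is wide, it has a
point $p$ far beyond the line $bc$. The hypothesis, applied to the triangles with side $ac$,
prevents $X$ from reaching far beyond the line $bp$. Hence $X$ has a distant point $q$ on the
other side of $bp$, and $bpq$ turns out to be heavier than $abc$.

Taking a triangle of largest area is a classical device, which at once gives Eckhoff's bound
$\lambda(B, 3) \leq 2$. The scheme of fixing an extremal configuration and then restricting every
other point through the triples it forms with that configuration is also used in~\cite{Mag17}.
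What we add is the factor involving $\ell$ and the comparison with $bpq$.

The remaining sections are arranged as follows.
\begin{itemize}
  \item Section~\ref{sec:reduction} derives Theorem~\ref{thm:estimate} from Theorem~\ref{thm:strip}.
  \item Section~\ref{sec:aux} states three lemmas on the heaviest triangle, and
        Section~\ref{sec:aux_proofs} proves them.
  \item Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:strip}.
\end{itemize}

\section{Reduction of Theorem~\ref{thm:estimate} to Theorem~\ref{thm:strip}}\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
The first inequality holds by definition. Let a finite set $X$ have the property $T(B, 3)$.
Then every triangle with vertices in $\frac12 X$ lies in a strip of width $1$. The width of a
triangle is its height onto a longest side, so Theorem~\ref{thm:strip} applies to $\frac12 X$.
Thus $X$ lies in a strip of width $2w$, whose middle line meets all the disks $wB + x$, $x \in X$.
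\end{proof}

\section{Some auxiliary results}\label{sec:aux}

\subsection{The heaviest triangle}

From now on $X$ is a hypothetical counterexample to Theorem~\ref{thm:strip}, so its width in
every direction exceeds $w$. Let $abc$ be a triangle of maximum weight with vertices in $X$,
labeled so that $|ab| \leq |ac| \leq |bc|$. It is non-degenerate, since $X$ is not collinear.
Let $h$ and $H$ be its heights from $a$ and $b$, respectively, and put
\begin{equation*}
  L = |ac|, \qquad \gamma = \angle acb \leq \frac{\pi}{3}, \qquad
  m = \min\left(1, \frac Lw\right), \qquad W = \Psi(abc).
\end{equation*}
Since $h = L \sin\gamma$ and $H = |bc| \sin\gamma$, we have
\begin{equation}\label{eq:weight}
  W = mh\,|bc| = mLH, \qquad W \sin\gamma = mhH.
\end{equation}
Moreover,
\begin{equation}\label{eq:basic}
  h \leq 1, \qquad h \leq H \leq L, \qquad H \leq 2h\cos\gamma.
\end{equation}
The last inequality holds because $|ab| \leq L$ gives $|bc| \leq 2L\cos\gamma$ by the law of cosines.
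When $L > 1$, we also write
\begin{equation*}
  k = \sqrt{L^2 - 1}, \qquad \rho = L/k.
\end{equation*}

Let $f$ and $g$ be the signed distances from the lines $bc$ and $ac$, respectively, with the signs
fixed by $f(a) = -h$ and $g(b) = H$. Let $\mathbf u$ and $\mathbf v$ be the unit vectors in the
directions of $c - a$ and $c - b$. Every point $x$ satisfies
\begin{equation}\label{eq:coords}
  (x - b)\sin\gamma = f(x)\,\mathbf u + (H - g(x))\,\mathbf v,
\end{equation}
since both sides are affine in $x$ and agree at $a$, $b$, $c$. Consequently,
\begin{equation}\label{eq:area}
  [bxy]\sin\gamma = \bigl| f(x)(H - g(y)) - f(y)(H - g(x)) \bigr|.
\end{equation}

\subsection{Three estimates}

The first lemma collects the immediate consequences of maximality.

\begin{lem}\label{lem:apriori}
Every $x \in X$ satisfies $|f(x)| \leq 1$ and $g(x) \leq \max(1, H)$. Also, $h > 0.4$.
\end{lem}

The second one bounds distances from $b$ by an affine function.

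\begin{lem}\label{lem:projection}
There is a number $\Gamma > \frac32$ with the following properties.
\begin{itemize}
  \item[(a)] If $g(x) \leq H$, then $w\,|bx|\sin\gamma \geq \Gamma f(x) + 2\alpha(H - g(x))$.
  \item[(b)] $\alpha\Gamma \geq m$.
  \item[(c)] If $L > 1$, then $\alpha\Gamma \geq m \min(L, w\rho/2)$.
\end{itemize}
\end{lem}

The third one says that a point far from the line $ac$ is either near $bc$ or proportionally far
beyond it.

\begin{lem}\label{lem:dichotomy}
Suppose that $hH > 1$. Then there is a number $\delta < \frac12$ such that
\begin{equation}\label{eq:delta}
  1 + 2(\alpha - \delta)(H - 1) \geq hH,
\end{equation}
and every $x \in X$ satisfies
\begin{equation*}
  f(x) \leq \delta \qquad \text{or} \qquad m\,g(x) \leq \Gamma \max(\alpha, f(x)).
\end{equation*}
\end{lem}

\section{The three estimates: the proofs}\label{sec:aux_proofs}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
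If $|f(x)| > 1$, then $bc$ is not a longest side of $bcx$. Hence $\ell(bcx) \geq |bc| \geq L$ and
$\Psi(bcx) > m\,|bc| \geq W$, which is impossible. In the same way, $g(x) > 1$ implies
$\ell(acx) \geq L$. Then $mL\,g(x) \leq \Psi(acx) \leq mLH$, so $g(x) \leq H$.

Finally, some $x \in X$ has $|f(x)| > w/2$. The triangle inequality gives
$\ell(bcx) \geq |bc|/2 \geq L/2$. Therefore
$mh\,|bc| \geq \Psi(bcx) > \frac w2 |bc| \cdot \frac m2$, and $h > w/4 > 0.4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:projection}]
Put
\begin{equation*}
  \phi_0 = \arcsin\frac1w, \qquad \phi = \min(\gamma, \phi_0), \qquad
  \Gamma = w\cos(\gamma - \phi).
\end{equation*}
Then $\Gamma \geq w\cos(\frac\pi3 - \phi_0) = \frac12(k_0 + \sqrt3) > \frac32$.

(a) Project~\eqref{eq:coords} onto the unit vector that makes the angle $\gamma - \phi$ with
$\mathbf u$ and the angle $\phi$ with $\mathbf v$, and use $w\cos\phi \geq k_0 > 2\alpha$.

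(b) Expanding $\sin(\gamma - (\gamma - \phi))$ shows that
$\sin\phi \leq \sin\gamma\cos(\gamma - \phi)$. As $w\alpha > 1$,
\begin{equation*}
  \alpha\Gamma \geq \cos(\gamma - \phi) \geq \frac{\sin\phi}{\sin\gamma}
  = \min\left(1, \frac{L}{wh}\right) \geq m.
\end{equation*}

(c) Put $\psi = \arcsin(1/L)$, so that $\gamma \leq \psi$. If $L \geq w$, then
$\gamma \leq \phi_0$ and $\Gamma = w$. Also $\rho \leq w/k_0 < w/(2\alpha) = 2\alpha$, and the
claim follows.

If $1 < L < w$, then $\psi > \phi_0$ and
\begin{equation*}
  \Gamma \geq w\cos(\psi - \phi_0) = \frac{1 + k_0 k}{L}, \qquad
  m\min\left(L, \frac{w\rho}{2}\right) = \frac{L^2}{\max(w, 2k)}.
\end{equation*}
So it is enough to show that
\begin{equation*}
  \frac{(1 + k^2)^{3/2}}{\max(w, 2k)} \leq \alpha(1 + k_0 k)
  \qquad \text{for } 0 \leq k \leq k_0.
\end{equation*}
The right side is affine in $k$. The left side is convex on $[0, w/2]$, and also on $[w/2, k_0]$,
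where it equals $\frac12(k^{-2/3} + k^{4/3})^{3/2}$. This leaves three values of $k$ to check.
At $k = 0$ the inequality reads $1 \leq w\alpha$. At $k = k_0$ it reads $w \leq 2\alpha k_0$,
which is true because $k_0 > 2\alpha$. At $k = w/2$ we have
\begin{equation*}
  \frac{(1 + k^2)^{3/2}}{w} < \frac{1.673^{3/2}}{1.64} < 1.32
  < 0.64\,(1 + 1.3 \cdot 0.82) < \alpha(1 + k_0 k). \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dichotomy}]
By~\eqref{eq:basic}, $L \geq H > 1$. Put $e = H(1 - h)$ and $\delta = \rho e$. Again
by~\eqref{eq:basic},
\begin{equation*}
  H \leq 2h\cos\gamma \leq h^2 + \cos^2\gamma = 1 + h^2/\rho^2.
\end{equation*}
Together with $H \leq 2h$ and $h^3(1 - h) \leq \frac{27}{256} < \frac18$, this gives
\begin{equation*}
  \delta^2(H - 1) \leq h^2 e^2 \leq 2h^3(1 - h)\,e \leq e/4.
\end{equation*}
Since $e < H - 1$, we get $\delta < \frac12$. We also get
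\begin{equation*}
  2\delta(H - 1) \leq \sqrt{e(H - 1)} \leq e + \tfrac14(H - 1).
\end{equation*}
As $2\alpha > \frac54$, the left side of~\eqref{eq:delta} is therefore at least $H - e = hH$.

Now let $x \in X$. If $g(x) \leq 1$, the second alternative holds by
Lemma~\ref{lem:projection}(b). Otherwise $1 < g(x) \leq H$ by Lemma~\ref{lem:apriori}, and $ac$ is
not a longest side of $acx$. Take Cartesian coordinates with $c = (0, 0)$, $a = (L, 0)$ and $b$ in
the upper half-plane. For $x = (x_1, x_2)$ we have $g(x) = x_2$ and
$f(x) = x_2\cos\gamma - x_1\sin\gamma$. The numbers $P_\pm = \cos\gamma \pm k\sin\gamma$ satisfy
\begin{equation*}
  P_+ P_- = 1 - h^2, \qquad P_+ \geq (1 + h)/\rho,
\end{equation*}
because $\sin\gamma = h/L$ and $\cos\gamma \geq k/L$. Hence $0 \leq P_- \leq \rho(1 - h)$.

Suppose that $cx$ is a longest side of $acx$. Then the angle at $c$ is acute, and its sine is at
most $1/L$ by the hypothesis on $X$. Thus $x_1 \geq kx_2$, and
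$f(x) \leq x_2 P_- \leq \delta$.

Suppose that $ax$ is a longest side. The same reasoning at the vertex $a$ gives
$L - x_1 \geq kx_2$, whence $f(x) + h \geq x_2 P_+$. With
$r = \max(\alpha, f(x))/\alpha \geq 1$, we obtain
\begin{equation*}
  g(x) \leq \rho\,\frac{h + f(x)}{h + 1} \leq r\rho\,\frac{h + \alpha}{h + 1}
  \leq r\,\frac{w\rho}{2}.
\end{equation*}
Also $g(x) \leq H \leq rL$. So $m\,g(x) \leq r\alpha\Gamma$ by Lemma~\ref{lem:projection}(c),
which is the second alternative.
\end{proof}

\section{Proof of Theorem~\ref{thm:strip}}\label{sec:main}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.2]
  \coordinate (b) at (0,0);
  \coordinate (c) at (1.75,0);
  \coordinate (a) at (0.45,0.95);
  \coordinate (p) at (1.0,-0.7);
  \coordinate (t) at (0.38,-0.42);
  \coordinate (q) at (1.45,0.85);
  \draw[thick] (a) -- (b) -- (c) -- cycle;
  \draw[dashed] (b) -- (p) -- (q) -- cycle;
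  \draw[dotted] (-0.2,-0.64) -- (1.95,-0.64) node[right] {$f = \alpha$};
  \foreach \n/\s in {a/above, b/left, c/right, p/below, t/left, q/above}
    \fill (\n) circle (0.018) node[\s] {$\n$};
\end{tikzpicture}
\caption{The points used in the proof (schematic).}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
We keep the counterexample $X$ and the notation of Section~\ref{sec:aux}. Since $f \geq -1$ on $X$
and every width of $X$ exceeds $1 + \alpha$, there are points $p \in X$ with $f(p) \geq \alpha$.
Among them choose one with the largest angle $\angle cbp$. Each of the cases below ends in a
contradiction.

\medskip
\noindent{\bf Case 1.} $g(p) > H$. By Lemma~\ref{lem:apriori}, $H < 1$ and $g \leq 1$ on $X$.
Hence some $q \in X$ has $g(q) < -\alpha$.

The triangle $acp$ has sides $|ac| = L$ and $|ap| \geq h + \alpha$, where
$1 < h + \alpha \leq w$. Therefore
\begin{equation*}
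  mLH \geq \Psi(acp) \geq L\,g(p) \cdot m\,\frac{h + \alpha}{w},
\end{equation*}
which gives $g(p) - H \leq H\frac{1 - h}{h + \alpha} \leq H(1 - h)$. By~\eqref{eq:area} and
$f(q) \geq -1$,
\begin{equation*}
  [bpq]\sin\gamma > \alpha(H + \alpha) - H(1 - h).
\end{equation*}
Both $|qb|$ and $|qp|$ exceed $H + \alpha$, and $H + \alpha < w$. Using~\eqref{eq:weight} and
$\alpha(H + \alpha)^2 \geq 4\alpha^2 H = wH$, we find that
\begin{equation*}
  mhH \geq \Psi(bpq)\sin\gamma
  > \frac{H + \alpha}{w}\bigl(\alpha(H + \alpha) - H(1 - h)\bigr)
  \geq H - H(1 - h) = hH.
\end{equation*}
This is impossible, as $m \leq 1$.

\medskip
\noindent{\bf Case 2.} $g(p) \leq H$. Among the points of $X$ strictly separated from $c$ by the
line $bp$, let $t$ be one farthest from that line. If there are no such points, put $t = b$. The
choice of $p$ ensures that $f(t) < \alpha$.

Let $\eta$ be the distance from $t$ to the line $bp$. We claim that
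\begin{equation}\label{eq:overhang}
  W > |bp|\,(w - 2\eta) = w\,|bp| - 2\,[bpt].
\end{equation}
For $\eta \geq w$ this is trivial. Otherwise some $q \in X$ lies at distance greater than
$w - \eta$ from the line $bp$. Then $|qb|$ and $|qp|$ exceed $w - \eta$ as well, so
$W \geq \Psi(bpq) > |bp|\,(w - \eta)^2/w$, and~\eqref{eq:overhang} follows.

By~\eqref{eq:area},
\begin{equation*}
  [bpt]\sin\gamma = f(t)(H - g(p)) - f(p)(H - g(t)).
\end{equation*}
The sign is correct because the right side, as an affine function of $t$, vanishes on the line $bp$
and is negative at $c$. Now multiply~\eqref{eq:overhang} by $\sin\gamma$ and
apply~\eqref{eq:weight} and Lemma~\ref{lem:projection}(a). The result is
\begin{equation}\label{eq:main}
  mhH > \Gamma f(p) + 2(\alpha - f(t))(H - g(p)) + 2f(p)(H - g(t)).
\end{equation}
The middle term on the right is non-negative.

\medskip
\noindent{\bf Subcase 2.1.} $H \leq 1$. Here $g(t) \leq 1$ and $0.4 < h \leq H$, so
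$\Gamma - 2 + 2H > 0$, and~\eqref{eq:main} yields
\begin{equation*}
  mH^2 > \alpha(\Gamma - 2 + 2H).
\end{equation*}
However, the convex function $z \mapsto mz^2 - \alpha(\Gamma - 2 + 2z)$ is negative at $z = 0.4$,
since $\Gamma > \frac32$, and is non-positive at $z = 1$ by Lemma~\ref{lem:projection}(b). It cannot
be positive at $z = H$.

\medskip
\noindent{\bf Subcase 2.2.} $H > 1$. Here $g(t) \leq H$, so the last term of~\eqref{eq:main} is
non-negative too. Hence $mhH > \alpha\Gamma \geq m$, and Lemma~\ref{lem:dichotomy} applies. Since
$f(t) < \alpha$, it gives $m\,g(t) \leq \alpha\Gamma$ or $f(t) \leq \delta$.

If $m\,g(t) \leq \alpha\Gamma$, then~\eqref{eq:main} and $2f(p) > 1 \geq m$ give
\begin{equation*}
  mhH > m\,g(t) + m(H - g(t)) = mH,
\end{equation*}
contrary to $h \leq 1$.

Thus $f(t) \leq \delta$. Put $z = \max(1, g(p)) \in [1, H]$. Since $f(p) \geq \alpha > \delta$,
Lemma~\ref{lem:dichotomy} applied to $p$, together with Lemma~\ref{lem:projection}(b), shows that
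$\Gamma f(p) \geq mz$. Dividing~\eqref{eq:main} by $m \leq 1$, we obtain
\begin{equation*}
  hH > z + 2(\alpha - \delta)(H - z).
\end{equation*}
The right side is affine in $z$. It is at least $hH$ at $z = 1$ by~\eqref{eq:delta}, and it equals
$H \geq hH$ at $z = H$. This last contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Eck69}
J.~Eckhoff, {\it Transversalenprobleme vom Gallai'schen Typ}, Dissertation,
Universit\"at G\"ottingen, 1969.

\bibitem{Gru58}
B.~Gr\"unbaum, On common transversals, {\it Arch. Math.} {\bf 9} (1958), 465--469.

\bibitem{Hep05}
A.~Heppes, New upper bound on the transversal width of $T(3)$-families of discs,
{\it Discrete Comput. Geom.} {\bf 34} (2005), 463--474.

\bibitem{Jer07}
J.~Jer\'onimo Castro, Line transversals to translates of unit discs,
{\it Discrete Comput. Geom.} {\bf 37} (2007), 409--417.

\bibitem{JR11}
J.~Jer\'onimo Castro and E.~Rold\'an-Pensado, Line transversals to translates of a convex body,
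{\it Discrete Comput. Geom.} {\bf 45} (2011), 329--339.

\bibitem{Mag17}
A.~Magazinov, On a conjecture by Eckhoff and Dolnikov concerning line transversals to
Euclidean disks, arXiv:1710.11073 (2017).

\end{thebibliography}

\end{document}
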